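\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sfr}{\mathrm{sf}}
\newcommand{\SFRR}{\widetilde{\mathrm{SF}}}
\let\phi=\varphi
\let\vn=\varnothing
\let\sm=\smallsetminus

\begin{document}
\title[Second largest maximal sum-free sets]{The second largest maximal sum-free sets in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G$, let $\sfr_1(G)$ be the largest size of a sum-free subset of $G$ that lies in no sum-free set of maximum size. Reiher and Zotova completed the calculation of this number for the vector spaces $\FF_p^n$ and asked about other groups.

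We determine $\sfr_1(G)$ for every finite abelian group. We also classify the extremal sets in all non-cyclic groups of composite exponent, among others.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a nontrivial finite abelian group of order $N$ and exponent $e$. A set $A\subseteq G$ is {\it sum-free} if $(A+A)\cap A=\vn$, and a sum-free set is {\it maximal} if it has no sum-free proper superset. The largest size of a sum-free set was found by Diananda and Yap~\cite{DY} when $N$ has a prime factor $p\not\equiv1\pmod 3$. For the remaining groups Green and Ruzsa~\cite{GR} showed that it equals $\frac{e-1}{3e}N$. Balasubramanian, Prakash, and Ramana~\cite{BPR} completed the list of sets attaining the maximum. Reiher and Zotova~\cite{RZ1} proposed to continue with the following hierarchy, which we state in an equivalent form.

\begin{dfn}
Let $\sfr_0(G)>\sfr_1(G)>\cdots$ be the sizes of the maximal sum-free subsets of $G$, and put $\sfr_k(G)=0$ once this list is exhausted. Let $\SFRR_k(G)$ be the family of maximal sum-free sets of size $\sfr_k(G)$.
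\end{dfn}

Thus $\sfr_1(G)$ is the exact threshold above which every sum-free set extends to one of maximum size. It is known when $e$ is prime. Davydov and Tombak~\cite{DT} proved $\sfr_1(\FF_2^n)=5\cdot2^{n-4}$ for $n\ge4$, and Lev~\cite{Lev} proved $\sfr_1(\FF_3^n)=5\cdot3^{n-3}$ for $n\ge3$. Versteegen~\cite{Ver} obtained $\sfr_1(\FF_5^2)=5$, and Reiher and Zotova~\cite{RZ2} obtained $\sfr_1(\FF_5^n)=28\cdot5^{n-3}$ for $n\ge3$. In the smaller dimensions these numbers vanish. The main theorem of~\cite{RZ1} says that
\begin{equation}\label{eq:RZ}
\sfr_1(\FF_p^n)=\tfrac13(p-2)p^{n-1}
\end{equation}
for all primes $p\ge11$ with $p\equiv2\pmod3$, and it describes $\SFRR_1(\FF_p^n)$. The same article treats the primes $p\equiv1\pmod 3$ by a construction.

The problem of calculating $\sfr_1(G)$ for other groups is raised at the end of both~\cite{RZ1} and~\cite{RZ2}. Our main result solves it for all of them. Let
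\[
d_0<d_1<\dots<d_{t-1}
\]
be the divisors of $e$ that are congruent to $2$ modulo $3$, where $t=0$ is allowed.

\begin{theorem}\label{thm:value}
Suppose that $e$ is composite or a prime congruent to $1$ modulo $3$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $t\ge2$, then $\sfr_1(G)=\frac{d_1+1}{3d_1}N$.
\item If $t=1$ and $3\mid e$, then $\sfr_1(G)=\frac13N$.
\item If $e=4$, then $\sfr_1(G)=\lfloor\frac5{16}N\rfloor$.
\item If $e=p^2$ for an odd prime $p\equiv2\pmod3$, then $\sfr_1(G)=\frac{e-1}{3e}N$.
\item If $t=0$, $3\mid e$, and $G$ is not cyclic, then
\[
\sfr_1(G)=\frac N3-\frac{\lfloor q/3\rfloor}{q}\cdot\frac Ne\,.
\]
Here $q$ is the least prime factor of $N/e$ other than $3$, and $q=3$ if there is none.
\item If $t=0$ and {\upshape(v)} does not apply, then $\sfr_1(G)=\sfr_0(G)-1$, except that $\sfr_1(\ZZ_7)=\sfr_1(\ZZ_9)=0$.
\end{enumerate}
\end{theorem}

These cases are exhaustive, because $t=1$ and $3\nmid e$ force $e$ to be a prime $p\equiv2\pmod3$ or its square. For example, part~(v) gives $\sfr_1(\ZZ_9^n)=\frac8{27}\cdot9^n$ and $\sfr_1(\ZZ_{21}^n)=\frac{47}{147}\cdot21^n$ for $n\ge2$.

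We turn to the extremal sets. A {\it lift} of a subset $B$ of a group $Q$ is the preimage of $B$ under an epimorphism $G\to Q$. For $n\ge2$ we write $M_n=[\frac n3,\frac{2n}3]\subseteq\ZZ_n$ for the closed middle third.

\begin{theorem}\label{thm:sets}
In the respective cases of Theorem~\ref{thm:value}, the family $\SFRR_1(G)$ consists of all lifts of the following sets.
\begin{enumerate}[label=\upshape(\roman*)]
\item The set $M_{d_1}$.
\item The intervals $[l,2l-1]\subseteq\ZZ_{3l}$ with $l\ge1$, and the sets
\[
\psi^{-1}\bigl([l+1,2l-1]\bigr)\cup\{x,-x\}\subseteq Q\,,
\]
where $l\ge2$, $|Q|=6l$, $\psi\colon Q\to\ZZ_{3l}$ is an epimorphism, and $x\in\psi^{-1}(l)$ has order~$6$.
\item For $N\ge16$, the five-element sum-free subsets of groups of order $16$ that meet every subgroup of index $2$. For $N\le8$, the set $\{2\}\subseteq\ZZ_4$.
\item With $e=3m+1$ and an arbitrary abelian group $H$, the subsets
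\begin{gather*}
[m+1,2m]\times H\,,\\
\{(m,0)\}\cup[m+1,2m-1]\times H\cup\{2m\}\times(H\sm\{0\})\,,\\
\{m,2m+1\}\times\{0\}\cup[m+2,2m-1]\times H\cup\{m+1,2m\}\times(H\sm\{0\})
\end{gather*}
of $\ZZ_e\times H$.
\item With $e=3m$, the sets
\[
\{m\}\times X\cup[m+1,2m-1]\times\ZZ_s\cup\{2m\}\times(-Z)\subseteq\ZZ_e\times\ZZ_s\,.
\]
If $q=3k+1$, then $s=q$, $X=[0,k]$, and $Z=[1,k]$. If $q=3$, then $s=3k$ is any power of $3$, and $X$, $Z$ are any nonempty sets with $X\cap Z=[a+1,a+k-1]$ and $X\cup Z=[a,a+k]$ for some $a\in\{0,k,2k\}$.
\item Provided that $G$ is not cyclic and $e=3m+1>19$, the sets
\begin{equation}\label{eq:minusone}
\{m\}\times\{0,x\}\cup[m+1,2m-1]\times H\cup\{2m\}\times(H\sm\{0,x,2x\})\,,
\end{equation}
where $\ZZ_e\times H\cong G$ and $x\in H\sm\{0\}$.
\end{enumerate}
\end{theorem}

In case~(vi) we do not classify the extremal sets when $G$ is cyclic or $e\in\{7,13,19\}$.

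Call a set {\it central} if it is contained in a lift of some $M_n$. Our main tool yields the following extension of the upper bound in~\eqref{eq:RZ} to all large odd exponents.

\begin{theorem}\label{thm:central}
If $N$ is odd, then every sum-free set $A\subseteq G$ with $|A|\ge\frac{20}{63}N$ and $|A|>\lfloor\frac{e-1}3\rfloor\frac Ne$ is central.
\end{theorem}

For $e\ge63$ the second inequality implies the first, and it cannot be weakened (see~\S\ref{sec:final}).

Several earlier results are close to parts of ours. For $t\ge1$, Green and Ruzsa~\cite[Lemma~5.6]{GR} proved $\sfr_1(G)\le\bigl(\frac13+\frac1{3(d_0+1)}\bigr)N$. Sum-free sets of density at least $\frac13$ were studied by Hamidoune and Plagne~\cite{HP} by means of a critical pair theorem. Parts~(i) and~(ii) belong to that range, and we claim no priority for the structural fact behind them, Proposition~\ref{prop:central}(a). The existence of maximal sum-free sets of size $\sfr_0(G)-1$ when all prime factors of $N$ are $1$ modulo $3$ is noted in~\cite{BP}, and the construction~\eqref{eq:minusone} is taken from~\cite{RZ1}. The sets in~(iv) have the shapes found in~\cite{RS,BPR} for maximum sum-free sets in other groups. Most of our work goes into (iii)--(v), which require upper bounds below density $\frac13$.

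\subsection*{Notation}
We write $[a,b]$ for the set of integers in that real interval, or for its image in $\ZZ_n=\ZZ/n\ZZ$. A {\it dilate} of a subset of $\ZZ_n$ is its image under an automorphism. The density of $A\subseteq G$ is always denoted by $\alpha=|A|/N$. We put $\Sym(X)=\{g\colon g+X=X\}$ and call $X$ {\it periodic} if this group is nontrivial. An epimorphism $G\to\ZZ_e$ with kernel $H$ splits, and we regard it as the first projection of $G=\ZZ_e\times H$.

\section{Preliminaries}

We use three classical theorems on sumsets; see~\cite{Kn}, \cite{Vos}, and~\cite[Chapter~1]{Nat}, respectively.

\begin{theorem}[Kneser]
If $B$, $C$ are nonempty subsets of a finite abelian group and $K=\Sym(B+C)$, then $|B+C|\ge|B+K|+|C+K|-|K|$.
\end{theorem}

\begin{theorem}[Vosper]
If $p$ is prime, $X\subseteq\ZZ_p$, $|X|\ge2$, and $|X+X|\le\min\{p-2,2|X|-1\}$, then $X$ is an arithmetic progression.
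\end{theorem}

\begin{theorem}[Freiman]
If a set $X\subseteq\ZZ$ has least element $0$, largest element $L$, and greatest common divisor $1$, then $|X+X|\ge\min\{|X|+L,3|X|-3\}$.
\end{theorem}

Kneser's theorem will often be applied in the following form.

\begin{lemma}\label{lem:three}
Let each of the nonempty sets $X$, $Y$, $Z$ lie in a coset of a subgroup $H$. Suppose that $X+Y$ and $Z$ are disjoint subsets of the same coset. Then $K=\Sym(X+Y)$ has some index $r\ge2$ in $H$, and the numbers $x$, $y$, $z$ of $K$-cosets meeting $X$, $Y$, $Z$ satisfy $x+y+z\le r+1$. In particular,
\[
|X|+|Y|\le|H|\quad\text{and}\quad|X|+|Y|+|Z|\le(1+1/r)|H|\,.
\]
\end{lemma}

\begin{proof}
The set $X+Y$ consists of at least $x+y-1$ cosets of $K$, and none of them meets~$Z$.
\end{proof}

Let $g+H$ be a coset with $3g\in H$. Two nonempty sets $X,Z\subseteq g+H$ form a {\it free pair} if $0\notin X+X+Z$ and $0\notin X+Z+Z$.

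\begin{lemma}\label{lem:pair}
For every free pair $(X,Z)$ in $g+H$ there is a divisor $r\ge2$ of $|H|$ with
\[
|X|+|Z|\le\Bigl(1-\frac{\lfloor r/3\rfloor}r\Bigr)|H|\,.
\]
In particular, $|X|+|Z|\le\frac45|H|$ if $|H|$ is odd, and $|X|+|Z|\le\frac23|H|$ if $H$ is a $3$-group.
\end{lemma}

\begin{proof}
Assume $|X|\ge|Z|$ and apply Lemma~\ref{lem:three} to $X$, $X$, $-Z$. In its notation,
\begin{equation}\label{eq:pair}
2x+z\le r+1\quad\text{and}\quad\frac{|X|+|Z|}{|K|}\le x+\min\{x,z\}\le\tfrac23(2x+z)\,.
\end{equation}
It remains to note that $\lfloor\frac23(r+1)\rfloor=r-\lfloor r/3\rfloor$.
\end{proof}

Whenever a set $A\subseteq G$ and an epimorphism $\phi\colon G\to Q$ with kernel $H$ are given, we write
\[
A_v=A\cap\phi^{-1}(v)\,,\quad f(v)=\frac{|A_v|}{|H|}\,,\quad\sigma=\sum_{v\in Q}f(v)=\alpha|Q|\,,\quad S=\phi\bigl(A\cup(-A)\bigr)\,.
\]
If $f(v)+f(w)>1$, then $A_v+A_w$ and $\pm(A_v-A_w)$ are full cosets of $H$. So for sum-free $A$ we have
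\begin{equation}\label{eq:two}
f(v)+f(w)\le1\quad\text{whenever }v-w\in S\,.
\end{equation}
Consequently, for $0<u<\frac12$ the sets $B_u=\{v\colon f(v)>u\}$ and $C_u=\{v\colon f(v)>1-u\}$ satisfy
\begin{equation}\label{eq:levels}
C_u\subseteq B_u\subseteq S\,,\qquad(B_u-C_u)\cap S=\vn\,,\qquad f=\int_0^{1/2}(1_{B_u}+1_{C_u})\,du\,.
\end{equation}

Next we look at central sets. If $3\nmid n$, then $M_n$ is sum-free. It has $\frac{n+1}3$ elements for $n\equiv2\pmod3$ and $\frac{n-1}3$ elements for $n\equiv1\pmod3$. The remaining case leads to free pairs.

\begin{lemma}\label{lem:third}
Let $\phi\colon G\to\ZZ_{3l}$ be an epimorphism with kernel $H$, let $A\subseteq\phi^{-1}(M_{3l})$, and put $X=A_l$, $Z=-A_{2l}$, and $W=\phi^{-1}([l+1,2l-1])$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $X$ or $Z$ is empty, then $A$ lies in a lift of $[l,2l-1]$ and is sum-free. Otherwise $A$ is sum-free if and only if $(X,Z)$ is a free pair.
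\item If $A$ is maximal sum-free, then $W\subseteq A$ and $|A|=\frac N3-(|H|-|X|-|Z|)\le\frac N3$.
\item If $l\ge2$, $W\subseteq A$, and $X\ne\vn$, then all sum-free supersets of $A$ lie in $\phi^{-1}(M_{3l})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only solutions of $v+w=y$ in $M_{3l}$ are $l+l=2l$ and $2l+2l=l$. This gives~(a) and, with Lemma~\ref{lem:pair}, also~(b). In~(c) we have $A-A\supseteq\phi^{-1}([1-l,l-1])$.
\end{proof}

We close this section with two constructions.

\begin{lemma}\label{lem:examples}
The following sets are maximal sum-free.
\begin{enumerate}[label=\upshape(\alph*)]
\item All lifts of $I=[\nu,2\nu-1]\subseteq\ZZ_n$, where $\nu$ is an integer with $\frac{n+2}5\le\nu\le\frac{n+1}3$.
\item The subset~\eqref{eq:minusone} of $G=\ZZ_e\times H$, where $e\ge7$ is coprime to $6$, $m=\lfloor e/3\rfloor$, and $x\in H\sm\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
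In~(a), the union of $I-I=[1-\nu,\nu-1]$ and $I+I=[2\nu,4\nu-2]$ is the complement of $I$.

The set $A$ in~(b) is sum-free, because $m+m=2m$ is the only solution of $v+w=y$ in $[m,2m]$. Moreover, $A-A$ contains $[1-m,m-1]\times H$, while $A+A$ contains $\{2m\}\times\{0,x,2x\}$ and $[2m+1,3m-1]\times H$. As $3m-1\ge e-m$, only points $(m,h)$ could be added to $A$. Such a point needs $\{h,h+x\}\subseteq\{0,x,2x\}$. Since $x$ has order at least $5$, this means $h\in\{0,x\}$.
\end{proof}

\section{Narrow quotients}

Our plan is to find a quotient of $G$ in which the image of $A\cup(-A)$ is small, and then to read off the structure of $A$ there. This section carries out the second step.

\begin{dfn}
Let $T\subseteq G$ be nonempty and $\beta>0$. An epimorphism $\phi\colon G\to Q$ is {\it $\beta$-narrow for $T$} if $S=\phi(T)$ satisfies
\[
S\ne Q\quad\text{and}\quad|S|\le(1-\beta)|Q|+1\,.
\]
It is {\it reduced} if, in addition, there is no subgroup $K\ne0$ of $Q$ for which the induced map $G\to Q/K$ is $\beta$-narrow for $T$.
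\end{dfn}

Every narrow epimorphism can be made reduced by passing to a further quotient.

\begin{lemma}\label{lem:narrow}
Let $\phi\colon G\to Q$ be an epimorphism and $S=\phi(T)$. If $B,C\subseteq Q$ are nonempty, $(B+C)\cap S=\vn$, and $|B|+|C|\ge\beta|Q|$, then the induced map $G\to Q/\Sym(B+C)$ is $\beta$-narrow for $T$.
\end{lemma}

\begin{proof}
For $K=\Sym(B+C)$ the set $S+K$ avoids $B+C$. So $S+K\ne Q$, and Kneser's theorem gives $|S+K|\le(1-\beta)|Q|+|K|$.
\end{proof}

The next lemma is a variant of the critical pair theorems of Kemperman~\cite{Kem} and of Hamidoune and Plagne~\cite{HP}. We prove it by adapting the usual proof of Vosper's theorem.

\begin{lemma}\label{lem:AP}
Let $\phi\colon G\to Q$ be $\beta$-narrow for $T$ and reduced, and suppose that $S=\phi(T)$ has at most $\frac12|Q|$ elements. Let $B,C\subseteq Q$ satisfy
\[
|B|,|C|\ge2\,,\qquad(B+C)\cap S=\vn\,,\qquad|B|+|C|+|S|>|Q|\,.
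\]
Then $B+C=Q\sm S$, and $S$ is an arithmetic progression whose difference generates $Q$.
\end{lemma}

\begin{proof}
Put $D=Q\sm S$. Call a pair $(B,C)$ of nonempty sets {\it full} if $B+C\subseteq D$ and $|B|+|C|>|D|$. Since $|D|+1\ge\beta|Q|$ and $\phi$ is reduced, Lemma~\ref{lem:narrow} shows that the sumset of a full pair is not periodic. Hence neither member of the pair is periodic, and Kneser's theorem yields $B+C=D$ and $|B|+|C|=|D|+1$. This proves the first assertion.

Among the full pairs with $|B|,|C|\ge2$ choose one for which $|B|$ is minimal. After translating $B$ and $C$ in opposite directions we have $0\in B$. Put $B^*=B\sm\{0\}$, fix $b\in B^*$, and let $E=\{c\in C\colon c+b\notin C\}$. For $c\in E$ the pair
\[
\bigl(B\cap(C-c),\ C\cup(B+c)\bigr)
\]
is full. Its first member contains $0$ but not $b$, so by minimality it equals $\{0\}$. Therefore $c+B^*\subseteq D\sm C$, and equality holds because both sides have $|B|-1$ elements. If $|E|\ge2$, it follows that $L=\Sym(B^*)$ is nontrivial. Then $|C+L|>|C|$, so $(B^*,C+L)$ is a full pair of periodic sets, which is impossible. Thus $|E|\le1$.

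Let $K=\langle b\rangle$, and call a set $X$ {\it linear} if $|(X+b)\sm X|\le1$. This means that $X$ consists of some cosets of $K$ and at most one further progression with difference $b$. We have just seen that $C$ is linear.

Suppose that $(B',C')$ is full and that $C'$ is linear with $|C'|\ge2$. Passing to
\[
\bigl(B'\cup(B'+b),\ C'\cap(C'-b)\bigr)
\]
adds at least one element to the first set and removes at most one from the second. The new pair is therefore full, and both changes involve exactly one element. In particular, $B'$ and both new sets are linear. Starting from $(B,C)$, we repeat this step until the second set is a singleton. The first set is then a translate of $D$, so $D$ and $S$ are linear.

It follows that $|S+K|\le|S|-1+|K|\le(1-\beta)|Q|+|K|$. As $\phi$ is reduced, we must have $S+K=Q$. So the linear set $D$ is a proper subset of a single coset of $K$. Now $|K|>|D|\ge\frac12|Q|$ gives $K=Q$.
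\end{proof}

Given a sum-free set $A$ of density $\alpha$, we simply call an epimorphism {\it narrow} if it is $2\alpha$-narrow for $A\cup(-A)$. This means $S\ne Q$ and $|S|\le|Q|+1-2\sigma$.

\begin{lemma}\label{lem:defect}
Let $A$ be sum-free with $\alpha\ge\frac{20}{63}$, let $\phi\colon G\to Q$ be narrow, and put $\Delta=|S|-\sigma$.
\begin{enumerate}[label=\upshape(\alph*)]
\item We have $0\notin S$. In particular, $|S|$ is even if $|Q|$ is odd.
\item Suppose that $\Delta\le1$, or that $\Delta<2$ and $|Q|$ is odd. If $S$ is not sum-free, then $\Delta\ge1$, and there is an element $x\in S$ of order $3$ such that $\pm(x,x,x)$ are the only triples in $S$ with sum zero.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\in S$, then $f\le\frac12$ by~\eqref{eq:two}, so $2\sigma\le|S|\le|Q|+1-2\sigma$. This gives $|Q|\le3$ and $|S|\ge2$. Since $S$ is symmetric and contains $0$, we reach the contradiction $S=Q$.

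For~(b) put $\delta(v)=1-\frac12\bigl(f(v)+f(-v)\bigr)\ge0$, so that $\sum_{v\in S}\delta(v)=\Delta$. Let $v_1,v_2,v_3\in S$ have sum zero. For $i\ne j$ we have $v_i\ne-v_j$ by~(a), and $\delta(v_i)+\delta(v_j)\ge1$ by~\eqref{eq:two}.

If the $v_i$ are distinct, they contribute at least $\frac32$ to $\Delta$. If $|Q|$ is odd, their negatives contribute another $\frac32$. If $v_1=v_2\ne v_3$, then the distinct elements $v_1$, $-v_1$, $v_3$ contribute at least $\frac32$. If $|Q|$ is odd, the four elements $\pm v_1$, $\pm v_3$ contribute at least $2$.

So our hypothesis forces $v_1=v_2=v_3$. This element has order $3$, and together with its negative it contributes at least $1$. As $\Delta<2$, there is only one such pair.
\end{proof}

\begin{prop}\label{prop:central}
A sum-free set $A\subseteq G$ is central if
\begin{enumerate}[label=\upshape(\alph*)]
\item $\alpha\ge\frac13$, or
\item $\alpha\ge\frac{20}{63}$ and there is a narrow epimorphism onto a group of odd order $n$ with $\alpha>\lfloor\frac{n-1}3\rfloor/n$.
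\end{enumerate}
\end{prop}

\begin{proof}
In case~(a) a narrow epimorphism exists by Lemma~\ref{lem:narrow}, applied with $Q=G$, $B=A$, and $C=-A$. The hypothesis of~(b) is inherited by further narrow quotients, because $\lfloor\frac{n-1}3\rfloor/n$ is the largest multiple of $1/n$ below $\frac13$. So in both cases we may work with a reduced narrow epimorphism $\phi\colon G\to Q$. Put $n=|Q|$ and $\mu=\lfloor\frac{n-1}3\rfloor$, and note that $\sigma>\mu$.

In case~(a) we have $|S|\le\frac n3+1$ and $\Delta\le1$. In case~(b) both sides of $|S|<n+1-2\mu$ are even, so $|S|\le n-1-2\mu\le\mu+2$ and $\Delta<2$. Hence Lemma~\ref{lem:defect}(b) applies. Whenever Lemma~\ref{lem:AP} applies as well, we may assume $Q=\ZZ_n$ and $S=[a,n-a]$ for some $a\ge1$, since $S$ is symmetric and avoids $0$.

\smallskip
{\it First Case: $S$ is not sum-free.}
\smallskip

Let $x$ be the element of order $3$ from Lemma~\ref{lem:defect}, and write $n=3m$. The above bounds and $|S|\ge\sigma+1>m$ give $|S|=m+1$. If $m=1$, then $S=M_3$. Otherwise put $B=S\sm\{x\}$. As $B-B$ avoids $S$, Lemma~\ref{lem:AP} applies to $(B,-B)$ and gives $S=[m,2m]=M_n$.

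\smallskip
{\it Second Case: $S$ is sum-free and $|S|>n/3$.}
\smallskip

If $|S|=1$, then $S=M_2$. Otherwise Lemma~\ref{lem:AP} applies to $(S,S)$ and gives $S=[a,n-a]$. Since $2a\notin S$, we have $3a>n$ and $S\subseteq M_n$.

Notice that the first two cases already prove the proposition for $\alpha>\frac13$.

\smallskip
{\it Third Case: $S$ is sum-free and $|S|\le n/3$.}
\smallskip

Now $|S|>\mu$ forces $|S|=n/3$. By Lemma~\ref{lem:defect}(a), $n$ is even. So we are in case~(a), $\alpha=\frac13$, and $|S|$ is even. Thus $S$ contains an even number of elements of order $2$, whereas $Q$ contains an odd number. Pick such an element $\tau\notin S$.

Suppose that $B=S\cap(S+\tau)$ is nonempty, and put $C=S\cup(S+\tau)$. Then $|B|+|C|=2\alpha n$, and $B+C$ is a periodic subset of $S+S$. By Lemma~\ref{lem:narrow} this contradicts $\phi$ being reduced. Hence $\tau\notin S-S=S+S$, and $S\cup\{\tau\}$ is sum-free. Its density exceeds $\frac13$, so it is central in $Q$, and $A$ is central in $G$.
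\end{proof}

The same method finds the largest free pairs in $3$-groups.

\begin{lemma}\label{lem:3group}
Let $(X,Z)$ be a free pair in a $3$-group $H$ with $|X|+|Z|=\frac23|H|$. Then there are an epimorphism $\psi\colon H\to\ZZ_{3k}$ and an element $a\in\{0,k,2k\}$ such that $X$ and $Z$ are the preimages of two sets with intersection $[a+1,a+k-1]$ and union $[a,a+k]$.
\end{lemma}

\begin{proof}
The set $T=X\cup Z$ avoids $-X-Z$. By Lemma~\ref{lem:narrow} there is a reduced epimorphism $\psi\colon H\to Q$ that is $\frac23$-narrow for $T$. With $|Q|=3k$ and $S=\psi(T)$ we have $k\le|S|\le k+1$.

Assume first that $|S|=k$. Then $X=Z=\psi^{-1}(S)$, whence $0\notin S+S+S$. Take a subgroup $L\le Q$ of order $3$; it is disjoint from $S$. Let $S_i$ be the union of those $L$-cosets that contain at least $i$ elements of $S$. We have $|S_1|+|S_2|+|S_3|=3k$ and $0\notin S_1$, so $S_2\ne\vn$. The sets $S_2+S_2$ and $S_1+S_3$ are unions of $L$-cosets contained in $S+S$, so they avoid $-S_1$.

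If $S_3\ne\vn$, then Lemma~\ref{lem:narrow} and the reducedness of $\psi$ give $|S_2|<k$ and $|S_1|+|S_3|<2k$, a contradiction. So $|S_1|+|S_2|=|Q|$. It follows that $S_2+S_2$ is the complement of $-S_1$ and has the same size as $S_2$. Thus $S_2$ is a coset of a subgroup and $0\in S_2+S_2$. As $|Q|$ is odd, we obtain $0\in S_2\subseteq S_1$, another contradiction.

This proves $|S|=k+1$. We claim that, for a suitable identification $Q=\ZZ_{3k}$, we have $S=[a,a+k]$ with $3a=0$. For $k=1$ this is clear, so let $k\ge3$. Write $\xi(v)$ and $\zeta(v)$ for the densities of $X$ and $Z$ in $\psi^{-1}(v)$. By averaging over $u\in(0,1)$, we find subsets $B=\{v\colon\xi(v)>u\}$ and $C=\{v\colon\zeta(v)>1-u\}$ of $S$ with $|B|+|C|\ge2k$. Each has at least $k-1\ge2$ elements, and $B+C$ avoids $-S$. Lemma~\ref{lem:AP}, applied to $(-B,-C)$, gives $S=[a,a+k]$ and
\[
[1-a,2k-1-a]=B+C\subseteq[2a,2a+2k]\,.
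\]
Hence $3a\in\{-1,0,1\}$ in $\ZZ_{3k}$, so $3a=0$ as claimed.

For $v\in\{a,a+k\}$ we have $3v=0$. By Lemma~\ref{lem:pair} this yields $\xi(v)+\zeta(v)\le1$, with equality only if one summand vanishes. At the other $k-1$ points of $S$ we have $\xi+\zeta\le2$. The total is $2k$, so equality holds everywhere.
\end{proof}

\section{Fourier analysis}

Below density $\frac13$, Proposition~\ref{prop:central} is useful only if the narrow quotient is small. We shall find a cyclic one. Our starting point is the following standard estimate (see \cite[Lemma~7.1]{GR} or \cite[Lemma~5.1]{RZ1}), in which we have written the character as an epimorphism onto a cyclic group.

\begin{lemma}
For every nonempty sum-free set $A\subseteq G$ there is an epimorphism $\phi\colon G\to\ZZ_d$ with $d\ge2$ such that
\begin{equation}\label{eq:special}
\sum_{v\in\ZZ_d}f(v)\cos\frac{2\pi v}d\le-\frac\alpha{1-\alpha}\,\sigma\,.
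\end{equation}
\end{lemma}

We call such an epimorphism {\it special}. We also use the familiar fact that a sum of a given number of distinct $d$-th roots of unity has the largest modulus when the roots are consecutive:
\begin{equation}\label{eq:arc}
\Bigl|\sum_{v\in X}\exp(2\pi iv/d)\Bigr|\le\frac{\sin(\pi|X|/d)}{\sin(\pi/d)}\quad\text{for all }X\subseteq\ZZ_d\,.
\end{equation}
The moduli $3$ and $9$ need separate attention.

\begin{lemma}\label{lem:39}
Let $N$ be odd and let $A\subseteq G$ be sum-free.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\alpha>\frac27$ and $\phi\colon G\to\ZZ_3$ is special, then $S=\{1,2\}$.
\item If an epimorphism $\phi\colon G\to\ZZ_9$ has $S=[2,7]$, then $\sigma\le\frac83$. This is strict if $e=9$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(a), Inequality~\eqref{eq:special} says $f(1)+f(2)\ge\frac{2\alpha}{1-\alpha}>\frac45$. By Lemma~\ref{lem:pair}, $(A_1,-A_2)$ is not a free pair, so one of $f(1)$, $f(2)$ vanishes. The other exceeds $\frac12$, and~\eqref{eq:two} gives $0\notin S$.

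For~(b) consider the triples $\{2,4,6\}$ and $\{5,7,3\}$, noting that $2+4=6$ and $5+7=3$. If $f$ vanishes somewhere on one of them, its sum over that triple is at most $1$ by~\eqref{eq:two}. Otherwise the sum is at most $\frac43$ by Lemma~\ref{lem:three}. Hence $\sigma\le\frac83$.

Suppose that equality holds. Then all six sets $A_v$ are nonempty. Moreover, there are subgroups $K$, $K'$ of index $3$ in $H$ such that $A_2$, $A_4$, $A_6$ are unions of $K$-cosets and $A_3$, $A_5$, $A_7$ are unions of $K'$-cosets. Since $A_3+A_4$ avoids $A_7$, we have $K=K'$. As $f(2v)>0$ implies $f(v)\le\frac12$, each of $A_2$, $A_3$, $A_6$, $A_7$ is a single coset, and $A_5$ consists of two cosets. Both $A_2+A_3$ and $A_2-A_6$ must be the third coset in $\phi^{-1}(5)$, so $A_6=-A_3$. The elements of $A_3$ have the form $3g+h$ with $g\in G$ and $h\in H$. If $e=9$, this gives $A_3+A_3+A_3=K$, that is, $A_3+A_3=A_6$, a contradiction.
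\end{proof}

\begin{prop}\label{prop:cyclic}
Let $N$ be odd, let $A\subseteq G$ be sum-free with $\frac{20}{63}\le\alpha\le\frac13$, and let $\phi\colon G\to\ZZ_d$ be special. Then the induced map onto some quotient of $\ZZ_d$ is narrow.
\end{prop}

\begin{proof}
Assume the contrary. An epimorphism onto $\ZZ_3$ with $S=\{1,2\}$ is narrow, so Lemma~\ref{lem:39}(a) gives $d\ge5$. By~\eqref{eq:levels} there is some $u$ with $|B_u|+|C_u|\ge2\sigma$. Lemma~\ref{lem:narrow} forces $C_u=\vn$ for this $u$, whence
\begin{equation}\label{eq:large}
|S|\ge2\sigma\ge\tfrac{40}{63}d\,.
\end{equation}

Put $w(v)=\frac37-\cos\frac{2\pi v}d$ and $w(X)=\sum_{v\in X}w(v)$. By~\eqref{eq:special},
\[
\sum_vf(v)w(v)\ge\Bigl(\frac37+\frac{20}{43}\Bigr)\frac{20}{63}\,d>0.2837\,d\,.
\]
Using~\eqref{eq:levels} again, we find a value of $u$ for which $B=B_u$ and $C=C_u$ satisfy
\begin{equation}\label{eq:heavy}
w(B)+w(C)>0.5674\,d\,.
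\end{equation}
On the other hand,~\eqref{eq:arc} gives
\begin{equation}\label{eq:w}
\frac{w(X)}d\le\frac{3\xi}7+\frac{\sin\pi\xi}{d\sin(\pi/d)}\quad\text{whenever }|X|=\xi d\,.
\end{equation}
For $d\ge11$ we have $d\sin(\pi/d)>3.099$, and the maximum of $\frac37\xi+\frac{\sin\pi\xi}{3.099}$ for $0\le\xi\le1$ is below $0.5663$. For $d=5,7,9$ the positive values of $w$ add up to less than $0.543\,d$, $0.566\,d$, and $0.5671\,d$, respectively. So $w(B)<0.5671\,d$ in all cases, and~\eqref{eq:heavy} shows $C\ne\vn$.

It follows that $0\in B-C$, so $0\notin S$ and $|S|$ is even. We claim that
\begin{equation}\label{eq:35}
|S|\ge\tfrac35d+1\,.
\end{equation}
For $d\ge29$ this follows from~\eqref{eq:large}. For $d=5,7,11,13,\dots,27$ the least even integer permitted by~\eqref{eq:large} is $4,6,8,10,10,12,14,14,16,16,18$, respectively, which suffices. For $d=9$ we have to exclude $|S|=6$. In that case either $S$ is the set of units or it is a dilate of $[2,7]$. The first alternative makes the map onto $\ZZ_3$ narrow. The second contradicts Lemma~\ref{lem:39}(b), as $\sigma\ge\frac{20}7>\frac83$. This proves~\eqref{eq:35}.

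\smallskip
{\it First Case: $|B|+|C|\le|B-C|+1$.}
\smallskip

Since $B-C$ avoids $S$, we obtain $|B|+|C|\le\frac25d$. The right side of~\eqref{eq:w} is concave and increasing for $0\le\xi\le\frac12$. So for $d\ge7$ we have
\[
\frac{w(B)+w(C)}d\le\frac6{35}+\frac{2\sin(\pi/5)}{7\sin(\pi/7)}<0.56\,.
\]
For $d=5$ both sets are singletons and $w(B)+w(C)\le2\bigl(\frac37+\cos\frac\pi5\bigr)<0.5\,d$. Both estimates contradict~\eqref{eq:heavy}.

\smallskip
{\it Second Case: $|B|+|C|>|B-C|+1$.}
\smallskip

Put $K=\Sym(B-C)$ and $h=|B+K|+|C+K|-|B|-|C|$. Kneser's theorem says $|B|+|C|\le|B-C|+|K|-h$. In particular, $K\ne0$ and $h<|K|$. The cosines sum to zero on every coset of $K$. Together with $|K|\le|B-C|$ and~\eqref{eq:large}, this gives
\[
w(B)+w(C)\le\tfrac37(|B|+|C|)+h\le\tfrac37|B-C|+|K|\le\tfrac{10}7\cdot\tfrac{23}{63}\,d<0.53\,d\,,
\]
which again contradicts~\eqref{eq:heavy}.
\end{proof}

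\begin{proof}[Proof of Theorem~\ref{thm:central}]
By Proposition~\ref{prop:central}(a) we may assume $\alpha<\frac13$. Proposition~\ref{prop:cyclic} provides a narrow epimorphism onto $\ZZ_n$ for some $n\mid e$. Since $\alpha>\lfloor\frac{e-1}3\rfloor/e\ge\lfloor\frac{n-1}3\rfloor/n$, Proposition~\ref{prop:central}(b) applies.
\end{proof}

For the exponents $9$ and $4$ we need to go below density $\frac{20}{63}$.

\begin{prop}\label{prop:nine}
If $e=9$, then every sum-free set $A\subseteq G$ with $\alpha\ge\frac8{27}$ is central.
\end{prop}

\begin{proof}
Let $\phi\colon G\to\ZZ_d$ be special. By Lemma~\ref{lem:39}(a) we may assume $d=9$, so that $\sigma\ge\frac83$. If $S\subseteq[2,7]$, then Lemma~\ref{lem:39}(b) shows that $S$ lies in $\{\pm3,\pm4\}$, $\{\pm2,\pm3\}$, or $\{\pm2,\pm4\}$. The first two sets are dilates of $M_9$, and the third lies in the lift of $M_3$.

So suppose that $S$ contains $0$ or $1$. Put $g_i=f(i)+f(-i)$. By~\eqref{eq:two} we have $g_4\le1$. Inequality~\eqref{eq:special} implies $\sum_vf(v)\bigl(\cos\frac{2\pi v}9+\frac8{19}\bigr)\le0$, whence
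\[
0.594\,(\sigma-g_3-g_4)\le0.079\,g_3+0.519\,g_4\,.
\]
Thus $0.673\,g_3\ge1.584-1.113$, and $g_3>\frac23$. By Lemma~\ref{lem:pair} one of $f(3)$, $f(6)$ vanishes. By symmetry we may assume $f(3)>\frac23$ and $f(6)=0$. Then $f(0)=0$ by~\eqref{eq:two}.

Suppose that $f(v)$ and $f(v+3)$ are both positive, and apply Lemma~\ref{lem:three} to $A_3$, $A_v$, $A_{v+3}$. Since $A_3$ meets at most $r-1$ cosets, we have $r>3$. So $r\ge9$ and $f(v)+f(v+3)<\frac49$. Consequently, if $f$ is positive at two or more points of a coset of $\{0,3,6\}$, then its sum over this coset is less than $\frac23$. Over any other coset the sum is at most $1$.

As $\sigma\ge\frac83$, the set $\phi(A)$ has exactly one point in each of the three cosets, and $f\ge\frac23$ at these points. Hence $\phi(A)$ is a sum-free set of density $\frac13$. It is central by Proposition~\ref{prop:central}(a).
\end{proof}

\begin{prop}\label{prop:four}
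Let $e=4$, and let $A\subseteq G$ be a sum-free set with $\alpha\ge\frac5{16}$ that meets every subgroup of index $2$. Then $A$ is a lift of a five-element subset of a group of order~$16$.
\end{prop}

\begin{proof}
Let $\phi\colon G\to\ZZ_d$ be special, and note that $\frac\alpha{1-\alpha}\ge\frac5{11}$.

\smallskip
{\it First Case: $d=4$.}
\smallskip

Here $\sigma\ge\frac54$ and $f(2)\ge\frac5{11}\sigma>\frac12$, so $f(0)=0$. We may assume $f(1)\ge f(3)$, and then $f(1)>0$. Lemma~\ref{lem:three}, applied to $A_1$, $A_1$, $A_2$, gives $2x+z\le r+1$. As $z>r/2$, we have $r\ge4$. So equality holds throughout
\[
\tfrac54\le\sigma\le2f(1)+f(2)\le1+\tfrac1r\,.
\]
Thus $r=4$, the set $A_2$ consists of three cosets of $K$, and $A_1$ is one coset. The set $A_3$ has $|K|$ elements, and $A_3+A_3$ lies in the fourth coset in $\phi^{-1}(2)$. So $A_3$ is a coset of $K$ as well.

\smallskip
{\it Second Case: $d=2$.}
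\smallskip

Here $\sigma\ge\frac58$, $f(1)\ge\frac8{11}\sigma\ge\frac5{11}$, and $f(0)>0$. Lemma~\ref{lem:three}, applied to $A_1$, $-A_1$, $A_0$, gives $2x+z\le r+1$. In particular, $1+\frac1r\ge\sigma+f(1)>\frac{17}{16}$, so $r\in\{2,4,8\}$. Now $x\ge\frac5{11}r$ forces $x=r/2$ and $z=1$. If $r=8$, then $A$ lies in five cosets of a subgroup of index $16$ in $G$, and it must fill them.

Suppose that $r\le4$. Then $A_1$ misses at most $|H|/22<|K|/2$ elements of $A_1+K$. So $A_1+A_1$, like $A_1-A_1$, is a union of $K$-cosets. It follows that the image of $A$ in $G/K$ is sum-free. Its density is at least $\frac38$, so it is central. Since $M_4$ has density $\frac14$, it lies in a lift of $M_2$. This contradicts the hypothesis on $A$.
\end{proof}

Finally, we need a result on cyclic groups of order $p^2$. For $p\ge11$ we combine a large Fourier coefficient with Freiman's theorem, in the spirit of~\cite{DF,GR}.

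\begin{lemma}\label{lem:square}
Let $n=p^2=3m+1$ for an odd prime $p\equiv2\pmod3$. If $S=-S\subseteq\ZZ_n$ is sum-free and $|S|=m$, then $S$ is central or lies in a dilate of $[m,2m+1]$.
\end{lemma}

\begin{proof}
Assume that $S$ is not central.

\smallskip
{\it First Case: $p\ge11$.}
\smallskip

Put $\alpha=m/n\ge\frac{40}{121}$. By Propositions~\ref{prop:cyclic} and~\ref{prop:central}(b), no epimorphism onto $\ZZ_p$ is special for $S$. So after a dilation the identity map is special. Regard $S$ as a set of integers in $[1,n-1]$, and let $a$ be its least element; its largest element is $n-a$. Applying~\eqref{eq:arc} to the disjoint union of $S$ and $S+a$ in $\ZZ_n$, and using~\eqref{eq:special}, we get
\[
\cos\frac{\pi a}n\le\frac{(1-\alpha)\sin2\pi\alpha}{2\alpha^2n\sin(\pi/n)}<0.853\,,
\]
because the middle expression is largest for $n=121$. Hence $a>0.174\,n>\frac{n+5}6=\frac m2+1$. As $m$ is even, this means $2a\ge m+4$, that is,
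\[
n-2a\le2m-3\,.
\]
In particular, $S-a$ has greatest common divisor $1$, and Freiman's theorem gives $|S+S|\ge m+n-2a$ in $\ZZ$.

Suppose that $a\le n/4$, and let $S'$ consist of the $m/2$ elements of $S$ exceeding $n/2$. Then $S'$, $2n-S'$, and $S+S$ are disjoint subsets of $[2a,2n-2a]$. So $2m+n-2a\le2n-4a+1$, which says $n-2a\ge2m-1$, a contradiction.

Therefore $a>n/4$ and $S\subseteq[a,3a-1]$. No two elements of $S$ differ by $a$, so $m\le a$ and $S\subseteq[m,2m+1]$.

\smallskip
{\it Second Case: $p=5$.}
\smallskip

Put $S_i=\{v\in S\colon v\equiv i\pmod5\}$, so that $|S_0|+2|S_1|+2|S_2|=8$. Suppose that $S_0=\vn$. Since $S$ is not central, $S_1$ and $S_2$ are nonempty. Lemma~\ref{lem:three} bounds both $2|S_1|+|S_2|$ and $2|S_2|+|S_1|$ by $6$, so $|S_1|=|S_2|=2$. Writing $S_1=\{v,v+b\}$, we find successively $S_2=\{2v+3b,2v+4b\}$ and $S_4=\{4v-b,4v\}$. Comparing the sums of the elements in $S_4=-S_1$ gives $10v=0$. But $v$ is a unit of $\ZZ_{25}$.

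So $S_0\ne\vn$, and after a dilation $S_0=\{10,15\}$. Distinct elements of the same $S_i$ now differ by $\pm5$, whence $\{|S_1|,|S_2|\}=\{1,2\}$. Multiplication by $1+5j$ translates $S_i$ by $5ij$. So we may assume $S_1=\{11,16\}$ or $S_2=\{12,17\}$. In the first case $S_2\subseteq\{12,17\}$. In the second case $S_4\subseteq\{14,19\}$, and $19$ is excluded by $19+19=-12$. Either way, $S\subseteq[8,17]$.
\end{proof}

\section{Proofs of the main results}

The sets in parts~(iv) and~(vi) of Theorem~\ref{thm:sets} can be found by a common argument.

\begin{prop}\label{prop:ends}
Let $e=3m+1$, and let $A\subseteq G$ be a maximal sum-free set that is not central.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $G$ is as in case~{\upshape(iv)} and $|A|\ge mN/e$, then $A$ is a lift of a set listed in Theorem~\ref{thm:sets}{\upshape(iv)}.
\item If $t=0$, $e>19$, $G$ is not cyclic, and $|A|=mN/e-1$, then $A$ has the form~\eqref{eq:minusone}.
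\end{enumerate}
\end{prop}

\begin{proof}
In both cases $m$ is even and at least $8$. In~(a) we have $\alpha\ge\frac8{25}$. In~(b) we have $e\ge31$ and $N/e\ge7$. So in both cases
\[
\alpha\ge\frac{m-1/7}e=\frac13-\frac{10}{21e}\quad\text{and}\quad\alpha\ge\frac{20}{63}\,.
\]
Also $\alpha<\frac13$, as $A$ is not central. Proposition~\ref{prop:cyclic} yields a reduced narrow epimorphism onto $\ZZ_n$ for some $n\mid e$. If $n<e$, then $n\le e/5$ and $\alpha>\frac13-\frac1{3n}$, so Proposition~\ref{prop:central}(b) would make $A$ central. Thus $n=e$ and $\sigma\ge m-\frac17$. As $|S|$ is even and $\sigma\le|S|\le e+1-2\sigma$, we have $|S|\in\{m,m+2\}$.

If $|S|=m$, then $S$ is sum-free by Lemma~\ref{lem:defect}(b). In~(b) this contradicts the maximality of $A$. In~(a), Lemma~\ref{lem:square} places $S$ in a dilate of $[m,2m+1]$.

If $|S|=m+2$, then~\eqref{eq:levels} gives some $u$ with $|B_u|+|C_u|\ge\lceil2\sigma\rceil\ge2m$. Both sets have at least $m-2$ elements. Lemma~\ref{lem:AP}, applied to $(B_u,-C_u)$, shows that $S$ is a dilate of $[m,2m+1]$.

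We may therefore assume $G=\ZZ_e\times H$ and $A\subseteq[m,2m+1]\times H$. Regard the sets $A_v$ as subsets of $H$, and put $X=A_m$, $X'=-A_{2m+1}$, and $T=X\cup X'$. Up to order and sign, $(m,m,m+1)$ is the only triple in $[m,2m+1]$ with sum zero. Hence a subset of $[m,2m+1]\times H$ is sum-free if and only if $A_{2m}$ avoids $X+T$ and $-A_{m+1}$ avoids $X'+T$. By maximality,
\[
A_{2m}=H\sm(X+T)\,,\qquad-A_{m+1}=H\sm(X'+T)\,,
\]
and $A_v=H$ for $v\in[m+2,2m-1]$. Consequently,
\[
m|H|-|A|=\bigl(|X+T|-|X|\bigr)+\bigl(|X'+T|-|X'|\bigr)\,.
\]
The first bracket is nonnegative, and it vanishes only if $X=\vn$ or $X=T$ is a coset of a subgroup. The same holds for the second bracket and $X'$. Negation interchanges $X$ and $X'$. The automorphism $(v,h)\mapsto(v,h+vy)$ translates both by $my$, and $m$ is coprime to $|H|$. So we may assume $0\in T$ unless $T=\vn$.

In~(a) both brackets vanish. Up to symmetry, $(X,X')$ is $(\vn,\vn)$, $(K,\vn)$, or $(K,K)$ for some subgroup $K$. These are lifts of the three listed sets.

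In~(b) we may assume that the brackets equal $1$ and $0$, in this order. If $X'=T$ were a coset, we could enlarge $X$ to $T$ without changing $X+T$, contrary to maximality. So $X'=\vn$ and $|X+X|=|X|+1$. For $K=\Sym(X+X)$ maximality gives $X+K=X$. Hence $|K|$ divides both $|X|$ and $|X|+1$, so $K=0$. Kneser's theorem now yields $|X|=2$, and $A$ has the form~\eqref{eq:minusone}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:value} and~\ref{thm:sets}]
Proposition~\ref{prop:central}(a), Lemma~\ref{lem:third}(b), and Lemma~\ref{lem:examples}(a) show that
\begin{equation}\label{eq:top}
\text{the maximal sum-free sets with $\alpha>\tfrac13$ are the lifts of $M_{d_0},\dots,M_{d_{t-1}}$.}
\end{equation}
This settles case~(i), and it identifies $\SFRR_0(G)$ in cases (ii)--(iv).

\smallskip
{\it Case {\upshape(ii)}.}
The lifts of the listed sets have size $N/3$, and they are maximal sum-free by Lemmas~\ref{lem:third} and~\ref{lem:examples}(a). As $3\mid e$, such lifts exist, and~\eqref{eq:top} gives $\sfr_1(G)=N/3$.

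Conversely, a maximal sum-free set $A$ of this size is central, and it must lie in a lift of some $M_{3l}$. In the notation of Lemma~\ref{lem:third} we have $|X|+|Z|=|H|$. If $X$ or $Z$ is empty, then $A$ is a lift of $[l,2l-1]$. Otherwise $r=2$ in~\eqref{eq:pair}, so $X$ and $Z$ are cosets of a subgroup $K$ of index $2$ in $H$. In $Q=G/K$ the two elements over $l$ have the orders $3$ and $6$, and they have the same double. Since $(X,Z)$ is free, both $X$ and $Z$ correspond to the element of order $6$. Finally, $l\ge2$, because $\{1,5\}\subseteq\ZZ_6$ is not maximal.

\smallskip
{\it Case {\upshape(iii)}.}
Here $\SFRR_0(G)$ consists of the complements of the subgroups of index $2$. The groups $\ZZ_4$ and $\ZZ_4\times\ZZ_2$ are handled by inspection. If $N\ge16$, then $G$ maps onto $\ZZ_4^2$ or onto $\ZZ_4\times\ZZ_2^2$. These groups contain the sum-free sets
\[
\{(\pm1,0),(0,\pm1),(2,2)\}\quad\text{and}\quad\{(\pm1,0,0),(0,1,0),(0,0,1),(2,1,1)\}\,,
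\]
respectively. Both meet every subgroup of index $2$, and this property passes to lifts. So $\sfr_1(G)\ge\frac5{16}N$, and Proposition~\ref{prop:four} gives the rest.

\smallskip
{\it Case {\upshape(iv)}.}
The lifts of the listed sets have size $mN/e$, and they are sum-free by the criterion in the proof of Proposition~\ref{prop:ends}. Since $m-2\ge p$, the interval $[m+2,2m-1]$ contains a multiple of $p$. So these lifts meet $pG$ and lie in no lift of $M_p$.

Conversely, let $A\notin\SFRR_0(G)$ be maximal sum-free with $|A|\ge mN/e$. If $A$ is central, it is a lift of $M_e=[m+1,2m]$. Otherwise Proposition~\ref{prop:ends}(a) applies.

\smallskip
{\it Case {\upshape(v)}.}
Here $N$ is odd and $\sfr_0(G)=N/3$. The listed pairs $(X,Z)$ are free. Indeed, three elements of $X\cup Z$ sum to zero only if they all equal the same endpoint of this interval, and such an endpoint belongs to just one of $X$, $Z$. Moreover, $|X|+|Z|=s-\lfloor s/3\rfloor$. So the lifts of the listed sets are sum-free and have the size stated in Theorem~\ref{thm:value}(v). By Lemmas~\ref{lem:third} and~\ref{lem:pair} they lie in no sum-free set of size $N/3$. Since $G$ maps onto $\ZZ_e\times\ZZ_q$, this proves the lower bound.

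Now let $A\in\SFRR_1(G)$. By the lower bound,
\begin{equation}\label{eq:loss}
0<\frac N3-|A|\le\frac{\lfloor q/3\rfloor}q\cdot\frac Ne\le\frac N{3e}\,.
\end{equation}
Either $e=9$ or $e\ge21$. Accordingly, Proposition~\ref{prop:nine} or Theorem~\ref{thm:central} places $A$ in a lift of $M_n$ for some $n\mid e$. If $n\equiv1\pmod3$, then $n<e$ and $\frac N3-|A|\ge\frac N{3n}$, contrary to~\eqref{eq:loss}. So $3\mid n$. By Lemma~\ref{lem:third}, $A$ is determined by a free pair $(X,Z)$, and Lemma~\ref{lem:pair} gives
\[
\frac N3-|A|\ge\frac{\lfloor r/3\rfloor}r\cdot\frac Nn
\]
for some divisor $r\ge2$ of $N/n$. The fraction $\lfloor r/3\rfloor/r$ equals $\frac13$ if $3\mid r$, and it equals $\frac13-\frac1{3r}\ge\frac27$ otherwise. Hence~\eqref{eq:loss} rules out $n\le e/3$, and we have $n=e$. By the definition of $q$ it follows that $\lfloor r/3\rfloor/r\ge\lfloor q/3\rfloor/q$. This proves the formula for $\sfr_1(G)$.

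To identify $A$, write $G=\ZZ_e\times H$ and regard $(X,Z)$ as a free pair in $H$. If $q=3$, then Lemma~\ref{lem:3group} completes the proof. If $q=3k+1$, then equality forces $r=q$. After negating $A$ if necessary we have $|X|\ge|Z|$. Now~\eqref{eq:pair} gives
\[
2x+z\le3k+2\quad\text{and}\quad2k+1=\frac{|X|+|Z|}{|K|}\le x+\min\{x,z\}\,.
\]
So $x=k+1$ and $z=k$, and $X$, $Z$ are unions of $K$-cosets. We view them as subsets of $H/K=\ZZ_q$. As $|X+X|\le q-k=2k+1\le q-2$, Vosper's theorem allows us to assume $X=[a,a+k]$. Then $-Z$ is the complement of $X+X$, that is, $Z=[1-2a,k-2a]$. Since $X+Z+Z=[2-3a,3k-3a]$ avoids $0$, we have $a\in\{0,-k\}$. Thus $(X,Z)$ is $([0,k],[1,k])$ or its negative, as required.

\smallskip
{\it Case {\upshape(vi)}.}
By~\cite{DY,GR} we have $\sfr_0(G)=mN/e$, where $m=\lfloor e/3\rfloor$. If $G$ is cyclic and $e\ge13$, then Lemma~\ref{lem:examples}(a) applies with $\nu=m-1$. In $\ZZ_7$ every nonzero element $x$ lies in the sum-free set $\{x,-x\}$. In $\ZZ_9$ every sum-free set with at most two elements lies in a dilate of $\{1,4,7\}$ or of $\{1,3,8\}$. So $\sfr_1$ vanishes for these two groups.

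If $G$ is not cyclic, then $e=3m+1$, and Lemma~\ref{lem:examples}(b) supplies maximal sum-free sets of size $\sfr_0(G)-1$. A central maximal sum-free set is a lift of some $M_n$, where $n=e$ or $n\le e/7$. Its size $\frac N3-\frac N{3n}$ is therefore either $\sfr_0(G)$ or at most $\sfr_0(G)-2N/e$. So no member of $\SFRR_1(G)$ is central, and for $e>19$ the classification follows from Proposition~\ref{prop:ends}(b).
\end{proof}

\section{Concluding remarks}\label{sec:final}

\subsection{Sharpness of Theorem~\ref{thm:central}}
Let $e\ge63$ and $\mu=\lfloor\frac{e-1}3\rfloor$. The sum-free set $[\mu,2\mu-1]\times H\subseteq\ZZ_e\times H$ has $\mu N/e$ elements, and it is not central. To see this, suppose that a homomorphism into $\mathbb R/\ZZ$ maps it into the closed arc from $\frac13$ to $\frac23$. Let $\theta$ be the image of $(1,0)$, represented by a multiple of $1/e$ with $|\theta|\le\frac12$. The $\mu$ consecutive multiples $\mu\theta,\dots,(2\mu-1)\theta$ lie in that arc, so $(\mu-1)|\theta|\le\frac13$. This forces $|\theta|\le1/e$. But then $\mu|\theta|<\frac13$, a contradiction.

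\subsection{Further terms of the hierarchy}
By~\eqref{eq:top} we have $\sfr_k(G)=\frac{d_k+1}{3d_k}N$ for all $k<t$. If $e\ge63$ is coprime to $6$, then Theorem~\ref{thm:central} and Lemma~\ref{lem:examples} also give the next two terms,
\[
\sfr_t(G)=\Bigl\lfloor\frac e3\Bigr\rfloor\frac Ne\quad\text{and}\quad\sfr_{t+1}(G)=\sfr_t(G)-1\,.
\]
The formula of Green and Ruzsa and Formula~\eqref{eq:RZ} have this shape with $t=0$ and $t=1$, respectively.

\subsection{The remaining extremal sets}
Theorem~\ref{thm:sets} leaves out the cyclic groups in case~(vi) and the vector spaces over $\FF_7$, $\FF_{13}$, and $\FF_{19}$. For the latter the relevant densities are below $\frac{20}{63}$, so a stronger form of Proposition~\ref{prop:cyclic} would be needed to continue with our method.

\end{document}
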